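\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Optimisation of the lowest exterior Robin eigenvalue\\ without eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krej\v{c}i\v{r}\'{\i}k and Lotoreichik proved that, among convex planar sets of given
perimeter or area, the disk maximises the lowest eigenvalue of the attractive Robin
Laplacian in the exterior. We derive both statements from the Rayleigh quotient by one
chain of inequalities. The proof needs no eigenfunction, no spectral theory, no special
function and no monotonicity in the radius. We also give a short proof of uniqueness of the
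maximiser and remove the convexity assumption from the higher-dimensional variant.
\end{abstract}

\maketitle

\section{Introduction}

The perimeter and the area of a smooth bounded planar set are linked by the
\emph{isoperimetric inequality}
\begin{equation}\label{iso}
  |\partial\Omega|^2 \geq 4\pi\,|\Omega| \,,
\end{equation}
in which the disk gives equality. The disk is extremal in spectral problems too. At fixed
area it minimises the lowest Dirichlet eigenvalue, by the Faber--Krahn inequality, and also
the lowest Robin eigenvalue with a positive boundary parameter~$\alpha$, by the work of
Bossel~\cite{Bossel} and Daners~\cite{Daners}. For negative~$\alpha$,
Bareket~\cite{Bareket} expected the disk to become the maximiser. Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{FK} refuted this by means of annuli, although the disk does
maximise at fixed perimeter~\cite{AFK}.

In the exterior $\Omega^\ext := \Real^2\setminus\overline{\Omega}$ of a convex set, the two
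constraints lead to the same answer. The quantity to be optimised is
\begin{equation}\label{Rayleigh}
  \lambda_1^\alpha(\Omega^\ext)
  := \inf_{0\neq u\in W^{1,2}(\Omega^\ext)}
  \frac{\displaystyle\int_{\Omega^\ext}|\nabla u|^2+\alpha\int_{\partial\Omega}|u|^2}
       {\displaystyle\int_{\Omega^\ext}|u|^2} \,.
\end{equation}
For $\alpha<0$ it is a discrete eigenvalue of the Robin Laplacian~\cite{KL18}, a fact that
we shall not use. Let $B_R$ denote the disk of radius~$R$ centred at the origin.

\begin{Theorem}[Krej\v{c}i\v{r}\'{\i}k and Lotoreichik {\cite[Thm.~1]{KL18}}]\label{Thm}
Let $\alpha<0$ and $c_1,c_2>0$. As $\Omega$ ranges over the smooth bounded convex open
subsets of~$\Real^2$,
\[
  \max_{|\partial\Omega|=c_1}\lambda_1^\alpha(\Omega^\ext)=\lambda_1^\alpha(B_{R_1}^\ext)
  \qquad\text{and}\qquad
  \max_{|\Omega|=c_2}\lambda_1^\alpha(\Omega^\ext)=\lambda_1^\alpha(B_{R_2}^\ext) \,,
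\]
where $2\pi R_1=c_1$ and $\pi R_2^2=c_2$.
\end{Theorem}

The proof in~\cite{KL18} locates the essential spectrum, produces an eigenvalue below it,
and carries the radial ground state of $B_R^\ext$ over to $\Omega^\ext$ by parallel
coordinates. The area constraint then requires the monotonicity of
$R\mapsto\lambda_1^\alpha(B_R^\ext)$, which is obtained from a formula for the derivative
and from bounds on ratios of Bessel functions. The extension to simply connected
sets~\cite{KL20} relies on the same ground state and the same monotonicity, and its method
is applied to the $p$-Laplacian in~\cite{BGS}. In the hyperbolic plane, Celentano,
Krej\v{c}i\v{r}\'{\i}k and Lotoreichik~\cite{CKL} cover both constraints by a single
comparison theorem, which rests on the monotonicity of a quotient built from the ground
state of the exterior of the disk.

In this paper we dispense with the ground state. We fix the energy level
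$\lambda=\lambda_1^\alpha(\Omega^\ext)$ of the \emph{given} set and show that no test
function on $B_R^\ext$ can go below it, one ray at a time. Nothing has to be known about
the problem for the disk, not even that its infimum is negative, attained, or approached by
radial functions. Moreover, once $\lambda\leq0$ is moved into the quadratic form, the bulk
integrand is non-negative. The weight can then be enlarged freely, which handles both
constraints at once, and the parallel coordinates only have to cover $\Omega^\ext$.

The separate ingredients have precedents. Test functions of the distance to the boundary
are classical~\cite{PW}, and their use for this problem is due to~\cite{KL18}. The
comparison of weights normalised by the perimeter appears in~\cite[Sec.~4]{KL20} and, for
the second eigenvalue, in~\cite[Prop.~2.4]{KL24}; see also~\cite{KL26}. These arguments and
that of~\cite{CKL} are the closest to ours. Dropping the tangential derivative is a standard
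way to obtain lower bounds, used for exterior Robin problems in~\cite{BGS}. Our contribution
is to combine these ideas so that the spectral analysis disappears from the proof.

Sections~\ref{Sec.pre} and~\ref{Sec.disk} contain three elementary observations, and
Theorem~\ref{Thm} is deduced from them in Section~\ref{Sec.proof}. Section~\ref{Sec.end},
which the proof does not need, deals with uniqueness, convexity and higher dimensions.

\section{The variational problem in the exterior of a convex set}\label{Sec.pre}

Let $\Omega\subset\Real^2$ be a non-empty smooth bounded convex open set. We write
\[
  \Sigma:=\partial\Omega \,, \qquad L:=|\Sigma| \,, \qquad
  \rho(x):=\operatorname{dist}(x,\Omega) \,.
\]
Let $n$ be the outer unit normal to~$\Omega$ and $\kappa$ the curvature of~$\Sigma$, with
the sign for which $\kappa\geq0$ and $\int_\Sigma\kappa=2\pi$. All functions are taken
real-valued, which does not change~\eqref{Rayleigh}. The infimum is finite by the trace
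inequality. By density, it may be taken over restrictions of functions
from $C_0^\infty(\Real^2)$.

\begin{Proposition}\label{Prop.sign}
We have $\lambda_1^\alpha(\Omega^\ext)\leq0$.
\end{Proposition}
\begin{proof}
Take a non-zero $w\in C_0^\infty(\Real^2\setminus\{0\})$. For large~$N$, the function
$w(\cdot/N)$ is supported in $\Omega^\ext$, and its Rayleigh quotient is a constant
times~$N^{-2}$.
\end{proof}

Next we prove the half of Steiner's classical formula that we need.

\begin{Proposition}\label{Prop.Steiner}
For every continuous $g\colon[0,\infty)\to[0,\infty)$,
\begin{equation}\label{Steiner}
  \int_{\Omega^\ext} g(\rho(x))\dd x \leq \int_0^\infty g(t)\,(L+2\pi t)\dd t \,.
\end{equation}
\end{Proposition}
\begin{proof}
Every $x\in\Omega^\ext$ equals $s+t\,n(s)$, where $s\in\Sigma$ is a nearest point and
$t=\rho(x)$. The map $(s,t)\mapsto s+t\,n(s)$ has Jacobian $1+t\kappa(s)$. By the change of
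variables (area) formula, the left-hand side is therefore at most
$\int_0^\infty\int_\Sigma g(t)\,(1+t\kappa(s))\dd s\dd t$, which is the right-hand side.
\end{proof}

\section{The exterior of a disk}\label{Sec.disk}

The next statement is all that we use about the disk.

\begin{Proposition}\label{Prop.rays}
Let $R>0$ and $\lambda\in\Real$. If
\begin{equation}\label{1D}
  \int_0^\infty\big(f'^2-\lambda f^2\big)\Big(1+\frac tR\Big)\dd t+\alpha f(0)^2\geq0
  \qquad\text{for all } f\in C_0^\infty([0,\infty)) \,,
\end{equation}
then $\lambda_1^\alpha(B_R^\ext)\geq\lambda$.
\end{Proposition}
\begin{proof}
Given $v\in C_0^\infty(\Real^2)$ and a unit vector~$\omega$, apply~\eqref{1D} to
$f(t):=v((R+t)\omega)$ and note that $|f'(t)|\leq|\nabla v((R+t)\omega)|$. Multiplying
by~$R$ and integrating over~$\omega$, we get
\[
  \int_{B_R^\ext}\big(|\nabla v|^2-\lambda v^2\big)+\alpha\int_{\partial B_R}v^2\geq0 \,.
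  \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Thm}}\label{Sec.proof}

Let $0<R\leq L/(2\pi)$ and put $\lambda:=\lambda_1^\alpha(\Omega^\ext)$. For
$f\in C_0^\infty([0,\infty))$, the function $g:=f'^2-\lambda f^2$ is non-negative by
Proposition~\ref{Prop.sign}. Since $\rho$ is $1$-Lipschitz, $u:=f\circ\rho$ belongs to
$W^{1,2}(\Omega^\ext)$, satisfies $|\nabla u|\leq|f'\circ\rho|$ almost everywhere, and
equals $f(0)$ on~$\Sigma$. Using in turn \eqref{Rayleigh}, \eqref{Steiner} and
$2\pi\leq L/R$, we obtain
\begin{equation}\label{chain}
\begin{aligned}
  0 &\leq \int_{\Omega^\ext} g(\rho(x))\dd x+\alpha L f(0)^2 \\
    &\leq \int_0^\infty g(t)\,(L+2\pi t)\dd t+\alpha L f(0)^2
     \leq L\left[\int_0^\infty g(t)\Big(1+\frac tR\Big)\dd t+\alpha f(0)^2\right].
\end{aligned}
\end{equation}
This is~\eqref{1D}, so Proposition~\ref{Prop.rays} gives
\begin{equation}\label{comparison}
  \lambda_1^\alpha(\Omega^\ext)\leq\lambda_1^\alpha(B_R^\ext)
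  \qquad\text{whenever}\quad 2\pi R\leq|\partial\Omega| \,.
\end{equation}
If $|\partial\Omega|=c_1$, then $R=R_1$ is allowed in~\eqref{comparison}. If
$|\Omega|=c_2$, then $R=R_2$ is allowed by~\eqref{iso}. In either case the disk itself
satisfies the constraint, so the bound is attained. \qed

\section{Conclusions}\label{Sec.end}

\subsection{Uniqueness of the optimiser}

The disk is the only maximiser in Theorem~\ref{Thm}, as was shown in~\cite[Sec.~5.2]{KL18}.
Here is a shorter argument, which again treats the two constraints together.

\begin{Theorem}\label{Thm.unique}
Let $\alpha<0$. If equality holds in~\eqref{comparison}, then $\Omega$ is a disk of
radius~$R$.
\end{Theorem}
\begin{proof}
Let $\lambda$ be the common value. It is negative, because the usual logarithmic cut-off
$(1-N^{-1}\log(|x|/R))_+$ on $B_R^\ext$ makes the numerator in~\eqref{Rayleigh} equal to
$2\pi(N^{-1}+\alpha R)$, which is negative for large~$N$. Hence
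\[
  E[f]:=\int_0^\infty\big(f'^2-\lambda f^2\big)\Big(1+\frac tR\Big)\dd t
\]
is the square of a Hilbert norm on $W^{1,2}((0,\infty),(1+t/R)\dd t)$. On the closed
hyperplane $\{f(0)=1\}$ it attains a minimum $m>0$ at some function~$\varphi$.

We claim that $m+\alpha\leq0$. Otherwise $\delta:=1+\alpha/m$ is positive, and
$f(0)^2\leq E[f]/m$ yields
\[
  E[f]+\alpha f(0)^2\geq\delta E[f]
  \geq\delta|\lambda|\int_0^\infty f^2\Big(1+\frac tR\Big)\dd t \,.
\]
Proposition~\ref{Prop.rays} would then give the contradiction
$\lambda_1^\alpha(B_R^\ext)\geq\lambda+\delta|\lambda|$.

By convexity, $(s,t)\mapsto s+t\,n(s)$ is a diffeomorphism of $\Sigma\times(0,\infty)$ onto
$\Omega^\ext$, with metric $(1+t\kappa)^2\dd s^2+\mathrm{d}t^2$. For
$a\in C^\infty(\Sigma)$, define $u_a\in W^{1,2}(\Omega^\ext)$ by $u_a:=a(s)\varphi(t)$, and
consider the non-negative symmetric form
\[
  q(u,v):=\int_{\Omega^\ext}(\nabla u\cdot\nabla v-\lambda uv)+\alpha\int_\Sigma uv \,.
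\]
Since $u_1$ does not depend on~$s$,
\[
  q(u_1,u_a)=\int_\Sigma a(s)\Big[m+\alpha+b\Big(\kappa(s)-\frac1R\Big)\Big]\dd s \,,
  \qquad b:=\int_0^\infty\big(\varphi'^2-\lambda\varphi^2\big)\,t\dd t>0 \,.
\]
In particular, $0\leq q(u_1,u_1)=L(m+\alpha)+b\,(2\pi-L/R)$. Both terms are non-positive,
so both vanish. The Cauchy--Schwarz inequality for~$q$ now gives $q(u_1,u_a)=0$ for
every~$a$. Thus $\kappa\equiv1/R$.
\end{proof}

Taking for $\Omega$ a disk, we find that $R\mapsto\lambda_1^\alpha(B_R^\ext)$ is strictly
decreasing. This is~\cite[Prop.~5]{KL18}, obtained here as a consequence rather than used as
a tool.

\subsection{The role of convexity and smoothness}

The shape of $\Omega$ enters~\eqref{chain} only through~\eqref{Steiner}. Put
$A(t):=|\{0<\rho\leq t\}|$. For an arbitrary bounded convex open set, Steiner's formula
reads $A(t)=Lt+\pi t^2$. For a smooth bounded simply connected domain, $A$~is locally
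Lipschitz and $A'(t)\leq L+2\pi t$ almost everywhere (Sz.-Nagy~\cite{Nagy}; see
also~\cite[Prop.~A.1]{Savo}). Either fact implies~\eqref{Steiner}. Section~\ref{Sec.proof}
therefore applies unchanged to both classes, and for the second it recovers the extension of
Theorem~\ref{Thm} proved in~\cite{KL20}.

\subsection{Higher dimensions}

Theorem~\ref{Thm} fails in $\Real^d$ for $d\geq3$ \cite[Sec.~5.3]{KL18}. It is shown
in~\cite{KL20} that the ball is nevertheless the maximiser among \emph{convex} sets for which
the boundary average of $M^{d-1}$ is prescribed. Here $M$ is the mean of the principal
curvatures $\kappa_1,\dots,\kappa_{d-1}$, taken positive for balls. Convexity is needed there
to have global parallel coordinates. Our proof only needs a covering, so the assumption can be
dropped. We have not found the following statement in the literature.

\begin{Theorem}\label{Thm.high}
Let $d\geq2$, $\alpha<0$, $R>0$, and let $\Omega\subset\Real^d$ be a non-empty smooth bounded
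open set with boundary~$\Sigma$. If $M_+:=\max\{M,0\}$ satisfies
\[
  \frac1{|\Sigma|}\int_\Sigma M_+^{d-1}\leq\frac1{R^{d-1}} \,,
\]
then $\lambda_1^\alpha(\Omega^\ext)\leq\lambda_1^\alpha(B_R^\ext)$, where $B_R$ is now the
ball of radius~$R$.
\end{Theorem}
\begin{proof}
We estimate the Jacobian as Heintze and Karcher do in~\cite{HK}. Write $x\in\Omega^\ext$ as
$s+t\,n(s)$, with $s\in\Sigma$ a nearest point and $t=\rho(x)$. The second-order condition
for the minimum of $|x-\cdot|^2$ on~$\Sigma$ says that $1+t\kappa_j(s)\geq0$ for all~$j$. At
every pair $(s,t)$ with this property, the inequality of arithmetic and geometric means bounds
the Jacobian:
\[
  0\leq\prod_{j=1}^{d-1}\big(1+t\kappa_j(s)\big)\leq\big(1+tM_+(s)\big)^{d-1} \,.
\]
The area formula and the triangle inequality in $L^{d-1}(\Sigma)$ give, for continuous
$g\geq0$,
\[
  \int_{\Omega^\ext}g(\rho(x))\dd x
  \leq\int_0^\infty g(t)\int_\Sigma(1+tM_+)^{d-1}\dd s\dd t
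  \leq|\Sigma|\int_0^\infty g(t)\Big(1+\frac tR\Big)^{d-1}\dd t \,.
\]
Proposition~\ref{Prop.sign} holds in~$\Real^d$ with the same proof. So does
Proposition~\ref{Prop.rays}, with the weight $(1+t/R)^{d-1}$ and multiplication
by~$R^{d-1}$. The first inequality of~\eqref{chain}, with $L=|\Sigma|$, and the last display
verify its hypothesis for $\lambda=\lambda_1^\alpha(\Omega^\ext)$.
\end{proof}

\end{document}
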